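\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Res}{\mathsf R}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title[Atoms for product Hardy spaces]{Atomic decomposition of product Hardy spaces associated to operators: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B30, 42B25, 47A60, 47D06}
\keywords{Product Hardy spaces, atomic decomposition, area function, Davies--Gaffney estimates, analytic semigroups}

\begin{document}

\begin{abstract}
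Chen, Duong, Li, Ward and Yan obtained an atomic decomposition of the product Hardy space $H^1_{L_1,L_2}$ for non-negative self-adjoint operators with Davies--Gaffney estimates. We determine exactly what can replace self-adjointness. For generators of bounded analytic semigroups with such estimates, and for every $0<p\le1$, the area function space and the atomic space coincide if and only if the one-parameter area functions of $L_1$, $L_2$, $L_1^*$ and $L_2^*$ are of weak type $(2,2)$. Whether or not this holds, the atomic space is the area function space of the self-adjoint operators $L_i^{N_i}(L_i^*)^{N_i}$. The range of the orders $N_i$ of the atoms is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atoms are the usual means of proving endpoint estimates on Hardy spaces. On product domains they were found by Chang and Fefferman~\cite{CF}. They live on arbitrary open sets, and R.~Fefferman~\cite{F} showed how to work with them by means of Journ\'e's covering lemma~\cite{Jo}. When the Hardy space is associated to an operator $L$, vanishing moments are replaced by the requirement that an atom be $L^Nb$ for a suitably supported $b$. The results closest to ours are these.

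(i) Hofmann and Mayboroda~\cite{HM}, and Hofmann, Mayboroda and McIntosh~\cite{HMM}, gave molecular decompositions of $H^p_L(\mathbb R^n)$ for complex elliptic operators in divergence form.

(ii) Duong and Li~\cite{DL} did the same, for $0<p\le 1$ and in one parameter, for operators with Davies--Gaffney estimates and a bounded $H^\infty$ calculus.

(iii) Hofmann, Lu, Mitrea, Mitrea and Yan~\cite{HLMMY} obtained atoms for non-negative self-adjoint operators, using finite propagation speed. The atomic results of Auscher, McIntosh and Morris~\cite{AMM} also require self-adjointness.

(iv) Chen, Duong, Li, Ward and Yan~\cite[Theorem~2.9]{CDLWY} proved that
\[
H^1_{L_1,L_2}(X_1\times X_2)=H^1_{L_1,L_2,at,N}(X_1\times X_2),\qquad N>\max\{n_1,n_2\}/4,
\]
for non-negative self-adjoint $L_1,L_2$ with Davies--Gaffney estimates, on spaces of homogeneous type of upper dimensions $n_1,n_2$. The recent product decompositions of Deng and Guedjiba, described in~\cite[Section~1]{He}, concern the same class of operators.

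In this article we drop self-adjointness from (iv), assume no bounded $H^\infty$ calculus in its place, and decide when the conclusion remains true. We treat all $0<p\le1$ and operators of any orders.

($\alpha$) The atomic space of $L_1,L_2$ is always the area function space of the self-adjoint operators $L_i^{N_i}(L_i^*)^{N_i}$ (Theorem~\ref{thmA}). This is proved in Section~\ref{sec3}.

($\beta$) The atomic space is contained in $H^p_{L_1,L_2}$ if and only if the area functions of $L_1$ and $L_2$ are of weak type $(2,2)$. The opposite inclusion holds if and only if those of $L_1^*$ and $L_2^*$ are (Theorem~\ref{thmB}). This is our main result, and it occupies Sections~\ref{sec4} and~\ref{sec5}.

($\gamma$) The lower bound on the order of the atoms is sharp, already in (iv). Two examples, acting on Hilbert space valued functions, show that the condition in ($\beta$) can fail, and that it is strictly weaker than a bounded $H^\infty$ calculus (Section~\ref{sec5}).

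The idea of comparing a sectorial operator with its modulus, or with that of its adjoint, comes from the Hilbert space theory of quadratic estimates; see~\cite{AMN}. Other borrowed arguments are credited where they are used.

\section{Hypotheses and main results}

\subsection{The underlying spaces}
Let $(X,d,\mu)$ be a space of homogeneous type with $\mu(X)=\infty$. We write $|E|=\mu(E)$ and $V(x,r)=|B(x,r)|$, and fix $n$ with $V(x,\lambda r)\le C\lambda^nV(x,r)$ for $\lambda\ge1$. Functions may be scalar or take values in a fixed separable Hilbert space; the proofs are the same.

We take $d$ to be a metric. Nothing is lost, since for a quasi-metric some power $d^\epsilon$ is comparable to a metric~\cite{MS}. Passing to it divides both $n$ and the order $m$ below by $\epsilon$. Otherwise it affects only the aperture of cones and the dilation constant in the definition of atoms.

We use Christ's cubes~\cite{Chr}. There are $\delta\in(0,1/2]$, numbers $\ell_k=C\delta^k$, and nested families $\D_k$, $k\in\mathbb Z$, of disjoint open sets covering $X$ up to a null set. Each $I\in\D_k$ has diameter at most $\ell(I):=\ell_k$ and contains a ball $B(z_I,c\ell_k)$. A cube carries its generation with it, and inclusion and maximality of cubes refer to the resulting tree. Let $I^{(j)}$ be the $j$th ancestor of $I$, and put
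\[
\lambda I=B(z_I,\lambda\ell(I)),\qquad W_I=I\times(\ell(I),\ell(I)/\delta].
\]

Let $\Gamma(x)=\{(y,t):d(x,y)<t\}$. For $F=F_t(y)$ on $X\times(0,\infty)$ set
\begin{gather*}
\|F\|_*^2=\int_0^\infty\|F_t\|_2^2\frac{dt}t,\qquad
\A F(x)^2=\iint_{\Gamma(x)}|F_t(y)|^2\frac{d\mu(y)\,dt}{V(x,t)\,t},\\
s_I(F)=|I|^{-1/2}\|F\chi_{W_I}\|_*,\qquad (\A_dF)^2=\sum_Is_I(F)^2\chi_I .
\end{gather*}
Then $\|\A F\|_2\sim\|F\|_*$, and $\A_dF\lesssim\A F$ pointwise. On $X_1\times X_2$ we use the same notation with product cones, dyadic rectangles $R=I\times J$, and $W_R=W_I\times W_J$.

We write $\M$ for the Hardy--Littlewood maximal operator and $\M_2g=\M(|g|^2)^{1/2}$, which is of weak type $(2,2)$. We often use Kolmogorov's inequality $\|h\|_{L^q(E)}\lesssim|E|^{1/q-1/2}\|h\|_{2,\infty}$, $0<q<2$.

\subsection{Off-diagonal estimates}
A strongly measurable family $(T_t)_{t>0}$ of operators on $L^2(X)$ is \emph{localized} if for every $\gamma>0$ and all Borel sets $E,F$,
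\begin{equation}\label{loc}
\|\chi_ET_t\chi_F\|\le C_\gamma\big(1+d(E,F)/t\big)^{-\gamma}.
\end{equation}
Below, $\gamma$ always denotes an exponent that may be taken as large as we wish. For $m>0$, our only standing hypothesis on an operator $L\neq0$ is
\begin{itemize}
\item[$(\mathrm H_m)$] $-L$ generates a bounded analytic semigroup on $L^2(X)$, and the family $(e^{-t^mL})$ is localized.
\end{itemize}
The Davies--Gaffney estimate $\|\chi_Ee^{-tL}\chi_F\|\le Ce^{-d(E,F)^2/ct}$ gives the second condition with $m=2$. With $\psi(z)=ze^{-z}$, the area function is
\[
S_Lg=\A\big(\psi(t^mL)g\big),
\]
the order $m$ being understood. The adjoint $L^*$ also satisfies $(\mathrm H_m)$. We use these standard facts~\cite{Ha}: $(L^N)^*=(L^*)^N$, $\ker L^N=\ker L$, $L^2=\ker L\oplus\overline{\Ran L}$, and
\begin{equation}\label{moment}
\|(t^mL)^\sigma u\|_2\lesssim\|u\|_2+\|(t^mL)^Nu\|_2,\qquad 0\le\sigma\le N.
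\end{equation}

\subsection{Main results}
For $i=1,2$ let $L_i$ satisfy $(\mathrm H_{m_i})$ on $X_i$, of upper dimension $n_i$. Fix $0<p\le1$ and positive integers $N=(N_1,N_2)$ with
\begin{equation}\label{N}
N_i>\frac{n_i}{m_i}\Big(\frac1p-\frac12\Big),\qquad i=1,2.
\end{equation}
Let $H^2=\overline{\Ran L_1}\otimes\overline{\Ran L_2}$, a closed subspace of $L^2(X_1\times X_2)$, and put
\[
S_{L_1,L_2}f=\A\big(\psi(t_1^{m_1}L_1)\otimes\psi(t_2^{m_2}L_2)f\big).
\]
The space $H^p_{L_1,L_2}$ is the completion of $\{f\in H^2:S_{L_1,L_2}f\in L^p\}$ for $\|S_{L_1,L_2}f\|_p$. Fix a constant $\overline C\ge3$.

\begin{definition}\label{atom}
A function $a$ is a \emph{$(p,N)$-atom} if there is an open set $\Omega\subset X_1\times X_2$ of finite measure such that:
\begin{enumerate}
\item $a$ vanishes off $\Omega$, and $\|a\|_2\le|\Omega|^{1/2-1/p}$;
\item $a=\sum_{R\in m(\Omega)}a_R$ in $L^2$, where $m(\Omega)$ is the set of maximal dyadic rectangles in $\Omega$, $a_R=(L_1^{N_1}\otimes L_2^{N_2})b_R$, and $b_R$ lies in the range of $(1+L_1)^{-N_1}\otimes(1+L_2)^{-N_2}$;
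\item for all integers $0\le\sigma_i\le N_i$, the function $(L_1^{\sigma_1}\otimes L_2^{\sigma_2})b_{I\times J}$ is supported in $\overline CI\times\overline CJ$, and
\[
\sum_{R=I\times J}\big\|\ell(I)^{m_1(\sigma_1-N_1)}\ell(J)^{m_2(\sigma_2-N_2)}(L_1^{\sigma_1}\otimes L_2^{\sigma_2})b_R\big\|_2^2\le|\Omega|^{1-2/p}.
\]
\end{enumerate}
Let $\|f\|_{at}\in[0,\infty]$ be the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all $L^2$-convergent expansions $f=\sum\lambda_ja_j$ in $(p,N)$-atoms. The space $H^p_{L_1,L_2,at,N}$ is the completion of $\{f:\|f\|_{at}<\infty\}$.
\end{definition}

For $p=1$, $m_i=2$ and $N_1=N_2$ these are the spaces of~\cite{CDLWY}.

\begin{theorem}\label{thmA}
Assume $(\mathrm H_{m_i})$ and \eqref{N}. The operator $A_i=L_i^{N_i}(L_i^*)^{N_i}$ is non-negative and self-adjoint, satisfies $(\mathrm H_{2m_iN_i})$, and has $\overline{\Ran A_i}=\overline{\Ran L_i}$. Moreover
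\[
\|f\|_{at}\sim\|S_{A_1,A_2}f\|_p\qquad\text{for all }f\in H^2,
\]
so that $H^p_{L_1,L_2,at,N}=H^p_{A_1,A_2}$.
\end{theorem}

\begin{theorem}\label{thmB}
Assume $(\mathrm H_{m_i})$ and \eqref{N}.
\begin{itemize}
\item[(i)] We have $\|S_{L_1,L_2}f\|_p\lesssim\|f\|_{at}$ on $H^2$ if and only if $S_{L_1}$ and $S_{L_2}$ are of weak type $(2,2)$.
\item[(ii)] We have $\|f\|_{at}\lesssim\|S_{L_1,L_2}f\|_p$ on $H^2$ if and only if $S_{L_1^*}$ and $S_{L_2^*}$ are of weak type $(2,2)$.
\end{itemize}
Thus $H^p_{L_1,L_2}=H^p_{L_1,L_2,at,N}$, with equivalent quasi-norms, if and only if all four area functions are of weak type $(2,2)$. In particular, equality for one pair $(p,N)$ satisfying \eqref{N} implies equality for all of them.
\end{theorem}

By McIntosh's theorem~\cite{M}, $L$ has a bounded $H^\infty$ calculus on $\overline{\Ran L}$ exactly when $S_L$ and $S_{L^*}$ are of \emph{strong} type $(2,2)$. This is the case for self-adjoint and, more generally, maximal accretive $L$. So Theorem~\ref{thmB} contains \cite[Theorem~2.9]{CDLWY}. It also applies to any pair of the complex elliptic operators of~\cite{HM}, or of the higher order operators of~\cite{CY}.

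\section{The atomic space as an area function space}\label{sec3}

We prove Theorem~\ref{thmA} in two steps.

\medskip
\noindent\textbf{Step 1.} $\|S_{A_1,A_2}f\|_p\lesssim\|f\|_{at}$.

\noindent\textbf{Step 2.} $\|f\|_{at}\lesssim\|S_{A_1,A_2}f\|_p$ for $f\in H^2$.
\medskip

We start with four lemmas on a single factor. When working on one factor we drop the index, and write $A=L^N(L^*)^N$, $M=2mN$ and $\Res_t=(1+t^MA)^{-1}$. Part (b) of the first lemma is in the spirit of Jaffard~\cite{Ja}.

\begin{lemma}\label{calc}
{\rm(a)} Sums, products and adjoints of localized families are localized. A product $T_tT_s'$ satisfies \eqref{loc} with $\max(s,t)$ in place of $t$.

{\rm(b)} If $(T_t)$ is localized and self-adjoint and $\phi\in C^\infty(\mathbb R)$, then $(\phi(T_t))$ is localized.

{\rm(c)} Under $(\mathrm H_m)$, the families $(t^mL)^ke^{-t^mL}$ and $(1+t^mL)^{-1}$ are localized, and $\supp Lu\subset\supp u$ for $u\in D(L)$.
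\end{lemma}

\begin{proof}
(a) For products, insert $\chi_G+\chi_{X\setminus G}$ between the factors, where $G$ is the $d(E,F)/2$-neighbourhood of $F$.

(b) Inserting $j$ equally spaced neighbourhoods in the same way gives, for any localized family,
\[
\|\chi_ET_t^j\chi_F\|\le C_\gamma\, j\,\|T_t\|^{j-1}\big(1+d(E,F)/(jt)\big)^{-\gamma}.
\]
We may assume that $\|T_t\|\le1$ and that $\phi$ is $2\pi$-periodic. By the Taylor series, $e^{iT_t}$ is localized. It is unitary, so $e^{ijT_t}$ satisfies \eqref{loc} with constant $O((1+|j|)^{\gamma+1})$. Now sum the Fourier series of $\phi$.

(c) The function $z\mapsto\chi_Ee^{-zt^mL}\chi_F$ is holomorphic and uniformly bounded on a fixed disc centred at $1$, and satisfies \eqref{loc} on the real diameter. By the two-constants theorem it satisfies \eqref{loc} on a smaller disc, and Cauchy's formula handles $(t^mL)^ke^{-t^mL}$. Next, $(1+t^mL)^{-1}=\int_0^\infty e^{-s}e^{-st^mL}ds$. Finally, if $d(E,\supp u)>0$ then $\chi_ELu=-\lim_{t\to0}t^{-m}\chi_Ee^{-t^mL}u=0$.
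\end{proof}

Call a localized family $(T_t)$ \emph{admissible} if $T_t(t^mL)^N$ extends to a localized family, which we denote by $T_t'$. For instance, $\psi(t^mL)$ is admissible.

\begin{lemma}\label{A}
The operator $A$ is non-negative and self-adjoint, satisfies $(\mathrm H_M)$, and $\overline{\Ran A}=\overline{\Ran L}$. The family $\psi(t^MA)$ is admissible.
\end{lemma}

\begin{proof}
Self-adjointness is von Neumann's theorem, and $\ker A=\ker L^*$ gives the statement on ranges. Put $T=(t^mL)^N$, so that $t^MA=TT^*$, and let
\[
Y_t=(1+t^mL^*)^{-N},\qquad G_t=Y_t^*Y_t+(T^*Y_t)^*T^*Y_t .
\]
The families $Y_t$, $T^*Y_t$ and $G_t$ are localized. By \eqref{moment} for $L^*$, we have $G_t\ge c>0$. Hence $G_t^{-1}$ is localized, by Lemma~\ref{calc}(b).

Now $u=\Res_tf$ is characterized by $\langle u,v\rangle+\langle T^*u,T^*v\rangle=\langle f,v\rangle$ for all $v\in D(T^*)=\Ran Y_t$. For $u=Y_th$ this reads $G_th=Y_t^*f$. Therefore
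\[
\Res_t=Y_tG_t^{-1}Y_t^*,\qquad T^*\Res_t=(T^*Y_t)G_t^{-1}Y_t^*
\]
are localized, and so is $(T^*\Res_t)^*$, which extends $\Res_tT$. It remains to note that $e^{-t^MA}$ and $(1+t^MA)\psi(t^MA)$ are smooth functions of $\Res_t$.
\end{proof}

\begin{lemma}\label{tail}
If $(T'_t)$ is localized and $h$ is supported in $B(z,\rho)$, then
\[
\|\A(t^{-mN}T_t'h)\|_{L^2(X\setminus B(z,4\rho))}\lesssim\rho^{-mN}\|h\|_2.
\]
\end{lemma}

\begin{proof}
At heights $t\le\rho$, the cones involved stay at distance at least $2\rho$ from $B(z,\rho)$. So the square of the left side is at most $C\|h\|_2^2\int_0^\infty t^{-2mN}\min(1,t/\rho)^{2\gamma}\,dt/t$.
\end{proof}

Finite propagation speed is not available for $A$. The next lemma replaces it.

\begin{lemma}\label{support}
There are strongly measurable families $(B_t^j)$, $j\ge0$, with $\sum_jB_t^j=1$ and $\|B_t^j\|\le C_\gamma\delta^{j\gamma}$, and with the following property. If $I\in\D_k$, $\ell_k<t\le\ell_{k-1}$ and $h\in L^2$, then $\Res_t^2B_t^j\chi_Ih$ is supported in $\{x:d(x,I)\le\ell_{k-j}\}$.
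\end{lemma}

\begin{proof}
Fix $I,t,j,h$. Let $s_i=4^{-i}t$ and $F_i=\{x:d(x,I)\le(1-2^{-i})\ell_{k-j}\}$. The operator
\[
K_i=\Res_{s_{i+1}}^{-2}\Res_{s_i}^2=\big(4^{-M}+(1-4^{-M})\Res_{s_i}\big)^2
\]
is a contraction and satisfies \eqref{loc} at the scale $s_i$. Define
\[
g_0=\chi_Ih,\qquad g_{i+1}=\chi_{F_{i+1}}K_ig_i,\qquad u_i=\Res_{s_i}^2g_i .
\]
Then $\|g_i\|_2\le\|g_0\|_2$ and $u_i-u_{i+1}=\Res_{s_{i+1}}^2\chi_{X\setminus F_{i+1}}K_ig_i$. Since $d(F_i,X\setminus F_{i+1})\gtrsim2^i\delta^{-j}s_i$, we get
\[
\|\Res_t^{-2}(u_i-u_{i+1})\|_2\le C_\gamma4^{2M(i+1)}(2^{-i}\delta^j)^\gamma\|g_0\|_2 .
\]
This is summable for $\gamma>4M$. So $U_I^jh=\lim_i\Res_t^{-2}u_i$ defines a linear operator with $U_I^j=U_I^j\chi_I$ and $\|U_I^j-\chi_I\|\le C_\gamma\delta^{j\gamma}$.

By \eqref{loc} for $\Res_{s_i}^2$, the functions $u_i$ tend to $0$ in $L^2$ outside $\{d(\cdot,I)\le\ell_{k-j}\}$. Hence $\Res_t^2U_I^jh$ is supported in this set. So is $U_I^jh$, by Lemma~\ref{calc}(c) for $A$. As $I$ runs over $\D_k$, these sets overlap at most $C\delta^{-jn}$ times. We may therefore take $B_t^j=\sum_{I\in\D_k}(U_I^j-U_I^{j-1})$, with $U_I^{-1}=0$.
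\end{proof}

For $\Omega\subset X_1\times X_2$ of finite measure, let $\widetilde\Omega$ be the union of the dyadic rectangles $R$ with $|R\cap\Omega|>|R|/2$. The strong maximal operator is bounded on $L^2$, so $|\widetilde\Omega|\lesssim|\Omega|$. We need Journ\'e's lemma~\cite{Jo} in the following form.

\begin{lemma}\label{journe}
Consider a family of dyadic rectangles $R=I\times J\subset\Omega$ in which those with the same $I$ have disjoint sides $J$. Let $e(R)$ be the largest $e$ with $I^{(e)}\times J\subset\widetilde\Omega$. Then $\sum_{e(R)<j}|R|\le2j|\Omega|$ for $j\ge1$.
\end{lemma}

\begin{proof}
Let $E_I=\bigcup\{J:I\times J\subset\Omega\}$. If $e(R)<j$ then $|J\cap E_{I^{(j)}}|\le|J|/2$. So the sum is at most $2\int\sum_{I\ni x_1}(|E_I|-|E_{I^{(j)}}|)\,d\mu_1(x_1)$. The inner sum telescopes, and is at most $j$ times the measure of the slice of $\Omega$ at $x_1$.
\end{proof}

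We also note that every area function $S$ above has the \emph{Fatou property}: if $f_j\to f$ in $L^2$, then $Sf\le\liminf Sf_j$ pointwise.

\begin{proof}[Proof of Step 1]
We follow R.~Fefferman's scheme~\cite{F}, as does~\cite{CDLWY}. Write $S=S_{A_1,A_2}$. By the Fatou property it suffices to show that $\|Sa\|_p\lesssim1$ for every atom $a$. Let $\beta_R$ be the largest of the norms attached to $R$ in Definition~\ref{atom}(3), so that $\sum\beta_R^2\lesssim|\Omega|^{1-2/p}$.

For $R=I\times J\in m(\Omega)$ let $e_1=e(R)$, and let $e_2$ be largest with $I^{(e_1)}\times J^{(e_2)}\subset\widetilde{\widetilde\Omega}$. Lemma~\ref{journe} applies to $m(\Omega)$. With the variables exchanged, it also applies to the set of rectangles $I^{(e_1)}\times J$ in $\widetilde\Omega$. The $R$ giving the same $I^{(e_1)}\times J$ are disjoint. Hence
\begin{equation}\label{J}
\sum_{R\in m(\Omega)}|R|(\delta^{\epsilon e_1}+\delta^{\epsilon e_2})\le C_\epsilon|\Omega|\qquad(\epsilon>0).
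\end{equation}
Put $\lambda_j=4\overline C\delta^{-j}$ and $\Omega^*=\bigcup_R\lambda_{e_1}I\times\lambda_{e_2}J$. The strong maximal theorem gives $|\Omega^*|\lesssim|\Omega|$. Since $S$ is bounded on $L^2$ by the spectral theorem, $\|Sa\|_{L^p(\Omega^*)}\lesssim1$.

Let $\Lambda_0(I)=\lambda_0I$ and $\Lambda_j(I)=\lambda_jI\setminus\lambda_{j-1}I$ for $j\geq1$. We claim that
\begin{equation}\label{ann}
\|Sa_R\|_{L^2(\Lambda_{j_1}(I)\times\Lambda_{j_2}(J))}\lesssim\delta^{j_1m_1N_1+j_2m_2N_2}\beta_R .
\end{equation}
The left side is computed by applying a tensor product of two Hilbert space operators, so the variables can be treated separately. If $j_1=0$, we leave $L_1^{N_1}$ on $b_R$ and use the $L^2$ bound for $S_{A_1}$. If $j_1\ge1$, we absorb $L_1^{N_1}$ into the first operator. By Lemma~\ref{A} that operator becomes $h\mapsto t^{-m_1N_1}T_t'\chi_{\overline CI}h$, and by Lemma~\ref{tail} its norm is $O((\delta^{j_1}/\ell(I))^{m_1N_1})$. The second variable is treated in the same way, and \eqref{ann} follows.

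By \eqref{N}, $\eta=\min_i\{pm_iN_i-n_i(1-p/2)\}$ is positive. H\"older's inequality bounds the integral of $(Sa_R)^p$ over the set in \eqref{ann} by $C|R|^{1-p/2}\beta_R^p\delta^{\eta(j_1+j_2)}$. Outside $\Omega^*$ we have $j_1>e_1$ or $j_2>e_2$. Thus
\[
\int_{(\Omega^*)^c}(Sa)^p\lesssim\sum_R|R|^{1-p/2}\beta_R^p(\delta^{\eta e_1}+\delta^{\eta e_2})
\lesssim|\Omega|^{1-p/2}\Big(\sum_R\beta_R^2\Big)^{p/2}\lesssim1,
\]
by H\"older's inequality and \eqref{J}.
\end{proof}

\begin{proof}[Proof of Step 2]
On one factor, for $j\ge0$ and a cube $Q$, define
\[
\Pi^jH=\int_0^\infty t^MA\Res_t^2B_t^jH_t\frac{dt}t,\qquad
\Pi_Q^jH=\int_0^{\ell(Q)/\delta}t^M(L^*)^N\Res_t^2B_t^jH_t\frac{dt}t .
\]
The spectral theorem and duality give $\|\Pi^jH\|_2\le C_\gamma\delta^{j\gamma}\|H\|_*$. We have $L^N\Pi_Q^jH=\Pi^j(H\chi_{\{t\le\ell(Q)/\delta\}})$ and $\|(t^mL^*)^N\Res_t^2\|\le1$. These facts prove the cases $\sigma=N$ and $\sigma=0$ of
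\begin{equation}\label{Pi}
\ell(Q)^{m(\sigma-N)}\|L^\sigma\Pi_Q^jH\|_2\le C_\gamma\delta^{j\gamma}\|H\|_*,\qquad0\le\sigma\le N,
\end{equation}
and \eqref{moment} gives the others.

Let $f\in H^2$ and $F=\psi(t_1^{M_1}A_1)\otimes\psi(t_2^{M_2}A_2)f$, and suppose $\A F\in L^p$. As in~\cite{CF}, put $\Omega_\nu=\{\A F>2^\nu\}$ and
\begin{equation}\label{levels}
\mathcal B_\nu=\big\{R:|R\cap\Omega_\nu|>|R|/2\ge|R\cap\Omega_{\nu+1}|\big\},\qquad F^\nu=\sum_{R\in\mathcal B_\nu}F\chi_{W_R}.
\end{equation}
Every $R$ with $s_R(F)\ne0$ lies in exactly one $\mathcal B_\nu$, and
\[
\|F^\nu\|_*^2\le2\int_{\widetilde\Omega_\nu\setminus\Omega_{\nu+1}}(\A_dF)^2\lesssim4^\nu|\Omega_\nu|.
\]
For $j=(j_1,j_2)$ let $f_{\nu,j}=(\Pi^{j_1}\otimes\Pi^{j_2})F^\nu$. Since $\sum_jB_t^j=1$, the spectral theorem gives $f=c\sum_{\nu,j}f_{\nu,j}$. The series converges unconditionally in $L^2$, because the $F^\nu$ are orthogonal and the norms of the $\Pi^j$ are summable.

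By Lemmas~\ref{support} and~\ref{calc}(c), $f_{\nu,j}$ vanishes off the open set
\[
\Omega_{\nu,j}=\bigcup_{I\times J\in\mathcal B_\nu}3I^{(j_1)}\times3J^{(j_2)}.
\]
The strong maximal theorem gives $|\Omega_{\nu,j}|\lesssim\delta^{-2(j_1n_1+j_2n_2)}|\Omega_\nu|$. Assign each $I\times J\in\mathcal B_\nu$ to one rectangle $Q=Q_1\times Q_2\in m(\Omega_{\nu,j})$ containing $I^{(j_1)}\times J^{(j_2)}$. This splits $F^\nu$ into orthogonal pieces $F_Q$. Put
\[
b_Q=(\Pi^{j_1}_{Q_1}\otimes\Pi^{j_2}_{Q_2})F_Q .
\]
Then $f_{\nu,j}=\sum_Q(L_1^{N_1}\otimes L_2^{N_2})b_Q$. By the same two lemmas, each $(L_1^{\sigma_1}\otimes L_2^{\sigma_2})b_Q$ is supported in $3Q_1\times3Q_2$. Applying \eqref{Pi} in both variables, we see that $f_{\nu,j}$ is a $(p,N)$-atom multiplied by
\[
\lambda_{\nu,j}=C_\gamma\delta^{(j_1+j_2)\gamma}\|F^\nu\|_*|\Omega_{\nu,j}|^{1/p-1/2}\lesssim\delta^{j_1+j_2}2^\nu|\Omega_\nu|^{1/p}.
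\]
Hence $\sum\lambda_{\nu,j}^p\lesssim\|\A F\|_p^p$. This proves Step~2, and Theorem~\ref{thmA}.
\end{proof}

We record the one-parameter form of this construction. Given $F$ on $X\times(0,\infty)$, split the function $F^\nu$ of \eqref{levels} into pieces $F^{\nu,Q}$, according to the maximal cubes $Q$ of $\mathcal B_\nu$. For each $\nu$ these cubes are disjoint, and
\begin{equation}\label{one}
\|F^{\nu,Q}\|_*\lesssim2^\nu|Q|^{1/2},\qquad\sum_{\nu,Q}2^{\nu p}|Q|\lesssim\|\A F\|_p^p.
\end{equation}
Let $g\in\overline{\Ran L}$ have $S_Ag\in L^p$, and take $F=\psi(t^MA)g$. Then $g=c\sum_{\nu,Q,j}L^N\Pi_Q^jF^{\nu,Q}$, and $\Pi_Q^jF^{\nu,Q}$ is supported in $3Q^{(j)}$. By \eqref{Pi} and \eqref{one},
\begin{equation}\label{oneatoms}
g=\sum_\iota\lambda_\iota L^Nb_\iota\ \text{ in }L^2,\qquad\sum_\iota|\lambda_\iota|^p\lesssim\|S_Ag\|_p^p .
\end{equation}
Here each $b_\iota$ is supported in a ball $B$, of radius $r$ say, and satisfies $\|L^Nb_\iota\|_2+r^{-mN}\|b_\iota\|_2\le|B|^{1/2-1/p}$.

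\section{The weak type criterion in one parameter}\label{sec4}

We now compare $S_L$ with $S_A$ on one factor. Recall that $mN>n(1/p-1/2)\ge n/2$.

\begin{prop}\label{main1}
{\rm(i)} We have $\|S_Lg\|_p\lesssim\|S_Ag\|_p$ on $\overline{\Ran L}$ if and only if $S_L$ is of weak type $(2,2)$.

{\rm(ii)} We have $\|S_Ag\|_p\lesssim\|S_Lg\|_p$ on $\overline{\Ran L}$ if and only if $S_{L^*}$ is of weak type $(2,2)$.
\end{prop}

\subsection{Estimates for atoms and molecules}
H\"older's inequality on dyadic annuli shows that for a ball $B$,
\begin{equation}\label{holder}
\|h\|_p\lesssim|B|^{1/p-1/2}\sup_{\lambda\ge0}\,(1+\lambda)^{mN}\|\chi_{X\setminus\lambda B}h\|_2 .
\end{equation}

\begin{lemma}\label{weak}
Let $\Phi$ be a non-negative sublinear operator of weak type $(2,2)$ with the Fatou property. Suppose that $\Phi g\lesssim\A(T_tg)$ pointwise for an admissible family $(T_t)$. Then $\|\Phi g\|_p\lesssim\|S_Ag\|_p$ on $\overline{\Ran L}$.
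\end{lemma}

\begin{proof}
By \eqref{oneatoms} it suffices to bound $\|\Phi(L^Nb_\iota)\|_p$. On $4B$ use Kolmogorov's inequality. Off $4B$ use Lemma~\ref{tail} and \eqref{holder}.
\end{proof}

\begin{lemma}\label{mol}
Let $B$ have radius $r$, let $(T_t)$ be admissible, and let $u=(r^mL)^Nb$. Suppose that for all $\lambda\ge0$,
\[
\|\chi_{X\setminus\lambda B}b\|_2^2+\int_0^r\|\chi_{X\setminus\lambda B}T_tu\|_2^2\frac{dt}t\le\alpha^2(1+\lambda)^{-2mN}.
\]
Then $\|\A(T_tu)\|_p\lesssim\alpha|B|^{1/p-1/2}$. For $T_t=\psi(t^MA)$, the integral in the hypothesis may be replaced by $\|\chi_{X\setminus\lambda B}u\|_2^2$.
\end{lemma}

\begin{proof}
For $t>r$ write $T_tu=(r/t)^{mN}T'_tb$. This gives $\|\A(T_tu)\|_2\lesssim\alpha$. Now let $\lambda\ge4$. The heights $t\le r$ contribute $O(\alpha\lambda^{-mN})$ to the norm in $L^2(X\setminus\lambda B)$, by hypothesis. For $t>r$, split $b$ into its parts inside and outside $(\lambda/4)B$. Lemma~\ref{tail} applies to the first part, and the second has norm $O(\alpha\lambda^{-mN})$. Now use \eqref{holder}.

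For the last assertion, split $u$ at $(\lambda/2)B$. Use \eqref{loc} for the inner part and the spectral theorem for the outer part. When $\lambda\le1$ the spectral theorem alone suffices.
\end{proof}

For $c\in\{1,2\}$ let $\theta(z)=z^Ne^{-cz}$ and $\pi G=\int_0^\infty\theta(s^mL)G_s\,ds/s$. We apply $\pi$ only to functions $G$ with $\|G\|_*<\infty$ that vanish for $s$ outside a compact subinterval of $(0,\infty)$.

\begin{lemma}\label{synth}
Let $G$ be supported in $Q\times(0,\ell(Q)/\delta]$ for a cube $Q$. Then
\begin{align}
\|\chi_{X\setminus\lambda Q}\pi G\|_2&\le C_\gamma\lambda^{-\gamma}\|G\|_*\qquad(\lambda\ge2),\label{s1}\\
\|S_L\pi G\|_p&\lesssim|Q|^{1/p-1/2}\|G\|_*,\label{s2}\\
\|S_A\pi G\|_p&\lesssim|Q|^{1/p-1/2}\big(\|G\|_*+\|\pi G\|_2\big).\label{s3}
\end{align}
\end{lemma}

\begin{proof}
Let $r=\ell(Q)$. We have $\pi G=(r^mL)^Nb$, where $b=\int(s/r)^{mN}e^{-cs^mL}G_s\,ds/s$ and $\|b\|_2\lesssim\|G\|_*$. Off $\lambda Q$, estimate \eqref{loc} supplies a factor $(s/\lambda r)^\gamma$. This proves \eqref{s1} and the same bound for $b$. So \eqref{s3} follows from Lemma~\ref{mol}.

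Next, $\psi(t^mL)\theta(s^mL)$ is $\min(s/t,t/s)^m$ times an operator satisfying \eqref{loc} at the scale $\max(s,t)$. Schur's test then verifies the hypothesis of Lemma~\ref{mol} for $T_t=\psi(t^mL)$, with $\alpha=C\|G\|_*$. This gives \eqref{s2}.
\end{proof}

\subsection{A local test for weak type}

\begin{lemma}\label{FS}
If $(T_t)$ is localized, then $\|\A(T_tF_t)\|_{2,\infty}\lesssim\|\A_dF\|_{2,\infty}$.
\end{lemma}

\begin{proof}
The part of $\A(T_tF_t)(x)$ coming from $\ell_k<t\le\ell_{k-1}$ is at most
\[
C_\gamma\sum_{I\in\D_k}\Big(1+\frac{d(x,I)}{\ell_k}\Big)^{-\gamma}\Big(\frac{|I|}{V(x,\ell_k)}\Big)^{1/2}s_I(F)\lesssim\M\Big(\sum_{I\in\D_k}s_I(F)\chi_I\Big)(x).
\]
By the Fefferman--Stein inequality~\cite{GLY}, $\M$ is bounded on $L^q(X;\ell^2)$ for $1<q<\infty$. By interpolation it is bounded on $L^{2,\infty}(X;\ell^2)$.
\end{proof}

For a cube $Q$ put $S_{L,Q}g=(\sum_{I\subset Q}s_I^2\chi_I)^{1/2}$, where $s_I=s_I(\psi(t^mL)g)$. The next lemma is a good-$\lambda$ argument of the usual kind.

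\begin{lemma}\label{local}
Suppose there is $C_0$ such that $|\{S_{L,Q}g>C_0\}|\le|Q|/8$ for every cube $Q$ and every $g$ supported in $3Q$ with $\|g\|_2\le|Q|^{1/2}$. Then $S_L$ is of weak type $(2,2)$.
\end{lemma}

\begin{proof}
Let $g\in L^2$. For $I\subset Q$, the part of $g$ outside $3Q$ contributes at most $C(\ell(I)/\ell(Q))\inf_Q\M_2g$ to $s_I$, by \eqref{loc}. Hence, for some $C_1$,
\[
|\{S_{L,Q}g>C_1\inf\nolimits_Q\M_2g\}|\le|Q|/8 .
\]
Replace all but finitely many $s_I$ by $0$, and let $\Sigma=(\sum s_I^2\chi_I)^{1/2}$. The set $\{\Sigma>\lambda\}$ is the union of the maximal cubes $Q$ with $\sum_{I\supset Q}s_I^2>\lambda^2$. On such a cube, $\Sigma^2\le\lambda^2+(S_{L,Q}g)^2$. Therefore
\[
|\{\Sigma>2\lambda\}|\le\tfrac18|\{\Sigma>\lambda\}|+|\{\M_2g>\lambda/C_1\}|.
\]
Multiplying by $4\lambda^2$ gives $\|\Sigma\|_{2,\infty}^2\le\frac12\|\Sigma\|^2_{2,\infty}+C\|g\|_2^2$. We conclude by monotone convergence and Lemma~\ref{FS} with $T_t=1$.
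\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Proposition~\ref{main1}(i)]
Sufficiency of the weak type bound is Lemma~\ref{weak}. For necessity, let $g$ and $Q$ be as in Lemma~\ref{local}. Put $r=\ell(Q)$ and $u=(r^mL)^N(1+r^mL)^{-N}g$. By hypothesis and Lemma~\ref{mol},
\[
\|S_Lu\|_p\lesssim\|S_Au\|_p\lesssim|Q|^{1/p}.
\]
Also $g-u=(1+r^mL)^{-1}g'$ with $\|g'\|_2\lesssim\|g\|_2$. Hence $\|\psi(t^mL)(g-u)\|_2\lesssim(t/r)^m|Q|^{1/2}$, and so $\|S_{L,Q}(g-u)\|_2\lesssim|Q|^{1/2}$. Chebyshev's inequality now verifies the hypothesis of Lemma~\ref{local}.
\end{proof}

\begin{proof}[Proof of sufficiency in Proposition~\ref{main1}(ii)]
Take $c=2$, so that $\theta(z)=z^{N-1}e^{-z}\psi(z)$. For $h\in L^2$ put $H_t=\theta(t^mL^*)h$. Lemma~\ref{FS} and the weak type of $S_{L^*}$ give $\|\A H\|_{2,\infty}\lesssim\|h\|_2$.

Let $g\in\overline{\Ran L}$ with $S_Lg\in L^p$, and let $F_t=\chi_{(\epsilon,1/\epsilon)}(t)\psi(t^mL)g$. Decompose $F$ as in \eqref{one}. Every $I\in\mathcal B_\nu$ has at least half its measure outside $\Omega_{\nu+1}$. So, by Kolmogorov's inequality,
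\[
|\langle\pi F^{\nu,Q},h\rangle|\le\sum_{I\in\mathcal B_\nu,\,I\subset Q}|I|s_I(F)s_I(H)\le2\int_{Q\setminus\Omega_{\nu+1}}\A_dF\,\A_dH\lesssim2^\nu|Q|^{1/2}\|h\|_2.
\]
Thus \eqref{s3} gives $\|S_A\pi F^{\nu,Q}\|_p^p\lesssim2^{\nu p}|Q|$. The sum $\pi F=\sum\pi F^{\nu,Q}$ converges in $L^2$, so $\|S_A\pi F\|_p\lesssim\|S_Lg\|_p$ uniformly in $\epsilon$.

Finally, $\pi F=\varphi(\epsilon^mL)g-\varphi(\epsilon^{-m}L)g$, where $\varphi(z)=m^{-1}\int_z^\infty w^Ne^{-3w}dw$ is a polynomial times $e^{-3z}$. Since $g\in\overline{\Ran L}$, this tends to $\varphi(0)g$ in $L^2$ as $\epsilon\to0$. The Fatou property finishes the proof.
\end{proof}

For the remaining implication we must extract an $L^2$ estimate from an $L^p$ one. The next lemma does this after discarding part of the function.

\begin{lemma}\label{key}
Assume that $\|S_Ag\|_p\lesssim\|S_Lg\|_p$ on $\overline{\Ran L}$, and take $c=1$. Let $G$ be supported in finitely many $W_I$ with $I\subset Q$, and suppose that
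\begin{equation}\label{carl}
\sum_{I\subset Q'}\|G\chi_{W_I}\|_*^2\le|Q'|\qquad\text{for all cubes }Q'.
\end{equation}
Then the restriction $G'$ of $G$ to a suitable union of sets $W_I$ satisfies
\[
\|G-G'\|_*^2\le|Q|/2,\qquad\|\pi G'\|_2\le C|Q|^{1/2},
\]
with $C$ independent of $G$ and $Q$.
\end{lemma}

\begin{proof}
\emph{Choice of $G'$.} Let $P_t=1-(1-e^{-t^mL})^N$ and
\[
\mathcal Ng(x)=\sup_{I\ni x}|I|^{-1/2}\|\chi_IP_{\ell(I)}g\|_2 .
\]
Then $\mathcal Ng\lesssim\M_2g$. Also $\mathcal Ng\lesssim\A(T_tg)$ for the admissible family $T_t=P_{\ell_k}$, $\ell_k<t\le\ell_{k-1}$. Put $f=\pi G$. By Lemma~\ref{weak}, the hypothesis and \eqref{s2},
\[
\|\mathcal Nf\|_p\lesssim\|S_Af\|_p\lesssim\|S_Lf\|_p\lesssim|Q|^{1/p}.
\]
Let $U$ be the union of the balls $3I$ for which $\|\chi_IP_{\ell(I)}f\|_2>\Lambda|I|^{1/2}$. Then $|U|\lesssim|\{\mathcal Nf>\Lambda\}|$, and we fix a constant $\Lambda$ so large that $|U|\le|Q|/2$.

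Call $I$ \emph{good} if $d(I,X\setminus U)\le\ell(I)$, and \emph{bad} otherwise. Ancestors of good cubes are good, and bad cubes lie in $U$. A cube with $3I\subset U$ is bad, so $\|\chi_IP_{\ell(I)}f\|_2\le\Lambda|I|^{1/2}$ for good $I$. Let $G'$ be the restriction of $G$ to the $W_I$ with $I$ good. Applying \eqref{carl} to the maximal bad cubes gives $\|G-G'\|_*^2\le|U|\le|Q|/2$.

\emph{Partial sums.} Put $u_I=\pi(G\chi_{W_I})$, $v_k=\sum_{I\in\D_k}u_I$ and $f_k=\sum_{i\le k}v_i$. We claim that
\begin{equation}\label{partial}
\|\chi_If_k\|_2\lesssim|I|^{1/2}\qquad\text{for good }I\in\D_k .
\end{equation}
With $\ell=\ell_k$, write $f_k-P_\ell f=\sum_{i\le k}(1-P_\ell)v_i-\sum_{i>k}P_\ell v_i$. We have
\begin{align*}
(1-P_\ell)\theta(t^mL)&=(\ell/t)^{mN}\Big(\int_0^1e^{-s\ell^mL}ds\Big)^N(t^mL)^N\theta(t^mL),\\
P_\ell\,\theta(t^mL)&=(t/\ell)^{mN}(\ell^mL)^NP_\ell\, e^{-t^mL}.
\end{align*}
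Apart from the scalar factors, the right sides satisfy \eqref{loc} at the scale $\max(\ell,t)$. By \eqref{carl}, the part of $G$ in $B\times(\ell_i,\ell_{i-1}]$ has norm $O(|B|^{1/2})$ whenever the ball $B$ has radius at least $\ell_i$. Summing over annuli, we get
\[
\|\chi_I(f_k-P_\ell f)\|_2\lesssim\sum_{i\le k}\delta^{(k-i)mN}V(z_I,\ell_i)^{1/2}+\sum_{i>k}\delta^{(i-k)mN}|I|^{1/2}.
\]
This is $O(|I|^{1/2})$ because $mN>n/2$, and \eqref{partial} follows.

\emph{The stopped sum.} Let $\omega(I)=1$ for good $I$ and $\omega(I)=0$ for bad $I$, and set
\[
f^\sharp=\sum_k\sum_{I'\in\D_k}\omega(I')\chi_{I'}v_k .
\]
Let $Q\in\D_{k_0}$, and choose $k_1\ge k_0$ such that $v_k=0$ unless $k_0\le k\le k_1$. Consider the good cubes of generation $k_1$, together with the bad children of good cubes of generations $k_0,\dots,k_1-1$. These cubes are disjoint, and $f^\sharp=0$ almost everywhere off their union. On each such cube $J$ we have $f^\sharp=f_k$, where $J$ or its parent is a good cube in $\D_k$. So $\|\chi_Jf^\sharp\|_2^2\lesssim|J|$ by \eqref{partial}. Those $J$ that meet $2Q$ lie in $3Q$. Hence
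\begin{equation}\label{stopped}
\|\chi_{2Q}f^\sharp\|_2\lesssim|Q|^{1/2}.
\end{equation}

\emph{The error.} We have
\[
\pi G'-f^\sharp=\sum_k\sum_{I,I'\in\D_k}\big(\omega(I)-\omega(I')\big)\chi_{I'}u_I .
\]
In a non-zero term one of $I,I'$ is bad, call it $J$, and the other is good. So $d(J,X\setminus U)\le d(I,I')+2\ell_k$. For $h\in L^2$, estimates \eqref{loc} and \eqref{carl} and doubling give
\[
|\langle\chi_{I'}u_I,h\rangle|\le C_\gamma\big(1+d(I,I')/\ell_k\big)^{-\gamma}|J|\inf_J\M_2h .
\]
Summing first over the good member of each pair, we obtain
\[
|\langle\pi G'-f^\sharp,h\rangle|\lesssim\int\sum_{J\text{ bad}}\frac{\ell(J)\chi_J}{d(J,X\setminus U)}\,\M_2h\,d\mu .
\]
If $x\in J$ and $J$ is bad, then $\ell(J)<d(x,X\setminus U)\le2d(J,X\setminus U)$. So the sum under the integral is at most $C\chi_U$. Kolmogorov's inequality gives $\|\pi G'-f^\sharp\|_2\lesssim|U|^{1/2}$. Together with \eqref{stopped} this bounds $\pi G'$ on $2Q$, and \eqref{s1} bounds it off $2Q$.
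\end{proof}

\begin{proof}[Proof of necessity in Proposition~\ref{main1}(ii)]
We verify the hypothesis of Lemma~\ref{local} for $L^*$, keeping $c=1$. Let $Q_0$ be a cube and $\|g\|_2\le|Q_0|^{1/2}$. Fix a constant $\lambda$ such that $O=\{\M_2g>\lambda\}$ has measure at most $|Q_0|/16$. Let $\mathcal F$ consist of the cubes $I\subset Q_0$ that are not contained in $O$. Put $Z=\bigcup_{I\in\mathcal F}W_I$ and $H_t=\theta(t^mL^*)g$.

For a finite family $\mathcal F'\subset\mathcal F$ let
\[
\kappa^2=\sup_Q\frac1{|Q|}\sum_{I\in\mathcal F',\,I\subset Q}\|H\chi_{W_I}\|_*^2 .
\]
Suppose $\kappa>0$. The supremum is attained at some $Q\in\mathcal F'$. Let $G$ be the restriction of $H/\kappa$ to the $W_I$ with $I\in\mathcal F'$ and $I\subset Q$. Then \eqref{carl} holds and $\|G\|_*^2=|Q|$. With $G'$ from Lemma~\ref{key}, and using \eqref{s1} off $2Q$, we find
\[
\tfrac12\kappa|Q|\le\kappa\|G'\|_*^2=\langle\pi G',g\rangle\lesssim|Q|\inf_Q\M_2g\le\lambda|Q|.
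\]
So $\kappa\lesssim1$, uniformly in $\mathcal F'$, and therefore $\|\chi_ZH\|_*^2\lesssim|Q_0|$.

If $N=1$, then $\theta=\psi$. If $N\ge2$, then
\[
\psi(z)=\frac1{(N-2)!}\int_1^\infty(s-1)^{N-2}s^{-N}\theta(sz)\,ds .
\]
If $(y,t)\in Z$ and $t\le t'\le\ell(Q_0)/\delta$, then $(y,t')\in Z$. Above that height we use $\|H_t\|_2\lesssim|Q_0|^{1/2}$. It follows that $\|\chi_Z\theta(st^mL^*)g\|_*^2\lesssim(1+\log s)|Q_0|$ for $s\ge1$. In both cases we conclude that
\[
\int_{Q_0\setminus O}(S_{L^*,Q_0}g)^2\le\|\chi_Z\psi(t^mL^*)g\|_*^2\lesssim|Q_0|.
\]
By Chebyshev's inequality, Lemma~\ref{local} applies to $L^*$.
\end{proof}

\section{Comparison of the two product Hardy spaces}\label{sec5}

Weak type estimates cannot be iterated in the two variables, but the $L^p$ estimates of Proposition~\ref{main1} can. We use the randomization argument of Marcinkiewicz and Zygmund, which is applied to product Hardy spaces in a similar way in~\cite{He}.

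\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA} we may replace $\|f\|_{at}$ by $\|S_{A_1,A_2}f\|_p$.

\emph{Sufficiency.} Suppose that $S_{L_1}$ and $S_{L_2}$ are of weak type $(2,2)$. For vectors in a Hilbert space and independent random signs, the Khintchine--Kahane inequality reads $\mathbb E\|\sum\pm v_j\|^p\sim(\sum\|v_j\|^2)^{p/2}$. Apply Proposition~\ref{main1}(i) to finite sums $\sum\pm g_j$, average, and use monotone convergence. This gives
\[
\Big\|\Big(\sum_j(S_{L_1}g_j)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j(S_{A_1}g_j)^2\Big)^{1/2}\Big\|_p,\qquad g_j\in\overline{\Ran L_1}.
\]
In other words, the inequality of Proposition~\ref{main1}(i) extends to $\overline{\Ran L_1}\otimes\mathcal K$ for every separable Hilbert space $\mathcal K$.

Fix $f\in H^2$ and $x_2\in X_2$, and let $\mathcal K$ be the $L^2$ space of $\Gamma(x_2)$ that occurs in the definition of $\A$. Apply the extended inequality to $\chi_{(\epsilon,1/\epsilon)}(t_2)(1\otimes\psi(t_2^{m_2}L_2))f$. Let $\epsilon\to0$ and integrate the $p$th powers in $x_2$. We obtain $\|S_{L_1,L_2}f\|_p\lesssim\|S_{A_1,L_2}f\|_p$. The same argument in the second variable gives $\|S_{A_1,L_2}f\|_p\lesssim\|S_{A_1,A_2}f\|_p$. This proves sufficiency in (i). For (ii), use Proposition~\ref{main1}(ii) in the same way.

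\emph{Necessity.} On $X_2$ choose $G$, supported in one $W_I$, with $g_2=\pi G\ne0$. This is possible, since otherwise $\theta(t^{m_2}L_2^*)=0$ for all $t$, which forces $L_2=0$. By Lemma~\ref{synth}, both $\|S_{L_2}g_2\|_p$ and $\|S_{A_2}g_2\|_p$ are finite. They are positive because $0\ne g_2\in\overline{\Ran L_2}=\overline{\Ran A_2}$.

For $f=g\otimes g_2$ with $g\in\overline{\Ran L_1}$, both product area functions factor. So each product inequality implies the corresponding inequality of Proposition~\ref{main1} for $L_1$, and hence the weak type bound. The same holds for $L_2$.
\end{proof}

We end with the examples announced in ($\gamma$). In each of them the semigroup commutes with multiplication by characteristic functions, so \eqref{loc} is trivial.

\begin{example}[Condition \eqref{N} is sharp]
Let $L$ be multiplication by $|x|^m$ on $L^2(\mathbb R^n)$, a non-negative self-adjoint operator. Suppose that $mN_1\le n(1/p-1/2)$. Take a positive sequence $(c_j)_{j\ge1}$ in $\ell^2\setminus\ell^p$, and put
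\[
E_j=\{2^{-j-1}<|y|\le2^{-j}\},\qquad b=\sum_jc_j|E_j|^{-1/2}\chi_{E_j}.
\]
If $2^{j-1}<|x|\le2^j$, then $\Gamma(x)$ contains $E_j\times[2^{j+1},2^{j+2}]$, where $\psi(t^m|y|^m)\sim1$. So $S_L(L^{N_1}b)(x)\gtrsim c_j2^{-j(mN_1+n/2)}$, and $\|S_L(L^{N_1}b)\|_p^p\gtrsim\sum c_j^p=\infty$. For every $N_2$, the function $L^{N_1}b\otimes L^{N_2}b$ is thus a multiple of an atom whose area function is not in $L^p$.
\end{example}

For the last two examples, take a conditional Schauder basis $(e_j)_{j\ge1}$ of a Hilbert space $\mathcal H$. The multiplier $e_j\mapsto2^{-j}e_j$ is bounded and sectorial of angle $0$, but has no bounded $H^\infty$ calculus; see~\cite[Section~9.1]{Ha}. By McIntosh's theorem, either it or its adjoint is an operator $\mathsf L$ with
\[
\int_1^\infty\|\psi(t^2\mathsf L)v\|^2\frac{dt}t=\infty\qquad\text{for some }v\in\mathcal H .
\]
We work on $L^2(\mathbb Z;\mathcal H)$, with $m=2$.

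\begin{example}[The weak type condition can fail]
Let $(Lg)(x)=\mathsf Lg(x)$ and $g=\chi_{[-2\rho,2\rho]}v$. Then $\|g\|_2^2\sim\rho$. For $|x|\le\rho$ we have $S_Lg(x)^2\ge\int_1^\rho\|\psi(t^2\mathsf L)v\|^2dt/t$, which tends to $\infty$ with $\rho$. So $S_L$ is not of weak type $(2,2)$.
\end{example}

\begin{example}[A bounded $H^\infty$ calculus is not necessary]
Let $(Lg)(x)=\chi_{\{0\}}(x)\mathsf Lg(x)$. This operator has no bounded $H^\infty$ calculus. However,
\[
S_Lg(x)^2+S_{L^*}g(x)^2\lesssim\|g(0)\|^2\int_{|x|}^\infty\frac{\min(1,t^4)}{1+t}\frac{dt}t\lesssim\frac{\|g\|_2^2}{1+|x|}.
\]
Both area functions are therefore of weak type $(2,2)$, and $H^p_{L,L}=H^p_{L,L,at,N}$ whenever \eqref{N} holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMM} P. Auscher, A. McIntosh and A.J. Morris, \emph{Calder\'on reproducing formulas and applications to Hardy spaces}, Rev. Mat. Iberoam. 31 (2015), 865--900.

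\bibitem{AMN} P. Auscher, A. McIntosh and A. Nahmod, \emph{Holomorphic functional calculi of operators, quadratic estimates and interpolation}, Indiana Univ. Math. J. 46 (1997), 375--403.

\bibitem{CY} J. Cao and D. Yang, \emph{Hardy spaces $H^p_L(\mathbb R^n)$ associated to operators satisfying $k$-Davies--Gaffney estimates}, arXiv:1107.5365.

\bibitem{CF} S.-Y.A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

\bibitem{CDLWY} P. Chen, X.T. Duong, J. Li, L.A. Ward and L. Yan, \emph{Product Hardy spaces associated to operators with heat kernel bounds on spaces of homogeneous type}, Math. Z. 282 (2016), 1033--1065; arXiv:1510.02559.

\bibitem{Chr} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{DL} X.T. Duong and J. Li, \emph{Hardy spaces associated to operators satisfying Davies--Gaffney estimates and bounded holomorphic functional calculus}, J. Funct. Anal. 264 (2013), 1409--1437.

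\bibitem{F} R. Fefferman, \emph{Calder\'on--Zygmund theory for product domains: $H^p$ spaces}, Proc. Nat. Acad. Sci. U.S.A. 83 (1986), 840--843.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.

\bibitem{Ha} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, Basel, 2006.

\bibitem{He} A. Hejna-{\L}y\.zwa, \emph{Fefferman--Chang-type atomic decompositions for product Hardy spaces associated with Schr\"odinger operators}, arXiv:2610.30459.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. 214 (2011), no. 1007.

\bibitem{HM} S. Hofmann and S. Mayboroda, \emph{Hardy and BMO spaces associated to divergence form elliptic operators}, Math. Ann. 344 (2009), 37--116.

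\bibitem{HMM} S. Hofmann, S. Mayboroda and A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 723--800.

\bibitem{Ja} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.

\bibitem{Jo} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. 96 (1986), 593--598.

\bibitem{MS} R.A. Mac\'ias and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. 33 (1979), 257--270.

\bibitem{M} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\end{thebibliography}

\end{document}
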